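\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\muhom}{\mu hom}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
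\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Microcharacteristic varieties and\\
singular holomorphic solutions of $\shd$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the complex of holomorphic solutions of a coherent $\shd$-module.
We determine the microsupport of the specialization and of the
microlocalization of $F$ along any complex submanifold. It is the part of the
microcharacteristic variety on which the symbol of the Euler field is purely
imaginary. Nothing is assumed about the dimension, the singularities or the
multiplicities of the characteristic variety. We also find the degree in which
each component enters the truncated microsupport of the specialization. As an
application, the complex of microlocal solutions of one coherent system in
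another is supported exactly by the intersection of their characteristic
varieties.
\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold, $\shm$ a coherent $\shd_X$-module and
$F=\Sol(\shm)=\rhom_{\shd_X}(\shm,\sho_X)$. The codirections in which $F$ fails
to propagate are known exactly: the microsupport $\Ss(F)$ is the characteristic
variety $\Ch(\shm)$ \cite[Theorem 11.3.3]{KS}. Kashiwara, Monteiro Fernandes
and Schapira \cite{KMS} refined this degree by degree. A component of
$\Ch(\shm)$ whose projection to $X$ has codimension $c$ lies in the truncated
microsupport $\Ss_{c+1}(F)$, and the conormal bundle to this projection already
lies in $\Ss_c(F)$.

Solutions with singularities along a complex submanifold $Y$ are described by
two other sheaves. The specialization $\nu_YF$ describes solutions on sectors
with edge $Y$. The microlocalization $\mu_YF$ describes solutions in
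holomorphic microfunctions on $\Lambda=T^*_YX$. Here one has the inclusions
\begin{equation}\label{eq:known}
\Supp(\mu_YF)\subset\Ch(\shm)\cap\Lambda,\qquad
\Ss(\mu_YF)=\Ss(\nu_YF)\subset C_\Lambda(\Ch(\shm)).
\end{equation}
The first is the complex form of Sato's regularity theorem. The second is the
propagation theorem of Kashiwara and Schapira (\cite{KS79},
\cite[Theorem 6.4.1]{KS}), which goes with their solution of the Cauchy problem
with singular data \cite{KS78}. The normal cone $C_\Lambda(\Ch(\shm))$ is the
\emph{microcharacteristic variety}, a notion which goes back to Bony \cite{Bo}
and was studied algebraically by Laurent \cite{La}. Martins and Monteiro
Fernandes \cite{MM} proved the truncated estimate
$\Ss_k(\nu_YF)\subset C_\Lambda(\Ss_k(F))$.

One would like to know whether the obstructions allowed by \eqref{eq:known}
really occur. They do when $\shm$ is holonomic: by Sabbah \cite{Sa} and Ginzburg
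\cite{Gi}, characteristic cycles commute with specialization, and their
positivity prevents cancellation. For a single operator, solutions singular
along a characteristic hypersurface were constructed by Persson \cite{Pe} and
\=Ouchi \cite{Ou}. For general systems the local cohomology groups have infinite
dimension and cannot be counted. Nor is the question a formal one. The heat
operator $\partial_t-\partial_x^2$ is characteristic along $\{t=0\}$, yet it has
the inverse $\sum_k\partial_x^{2k}\partial_t^{-k-1}$ on formal microfunctions.

In this paper we answer the question for all coherent systems. Let $\theta$ be
the symbol of the Euler field of $T_YX$. We prove (see Theorem \ref{th:main}):
\begin{equation}\label{eq:main}
\Ss(\mu_YF)=\Ss(\nu_YF)=C_\Lambda(\Ch(\shm))\cap\{\re\theta=0\}.
\end{equation}
The condition $\re\theta=0$ only says that these sheaves are conic, and the
microcharacteristic variety is recovered from the right hand side by
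multiplying covectors by complex scalars. The formula also holds for bounded
complexes of $\shd$-modules with coherent cohomology.

We obtain \eqref{eq:main} from a statement in each degree (see Theorem
\ref{th:trunc}). Let $C_\alpha$ be a component of the microcharacteristic
variety, whose projection $W_\alpha\subset T_YX$ has codimension $c_\alpha$. The
generic points of $C_\alpha\cap\{\re\theta=0\}$ enter $\Ss_k(\nu_YF)$ exactly at
$k=c_\alpha$ if $C_\alpha$ is Lagrangian, and exactly at $k=c_\alpha+1$
otherwise. The theorem determines $\Ss_k(\nu_YF)$ everywhere except on the
conormal bundles to those $W_\alpha$ for which $c_\alpha=k$ and $C_\alpha$ is
not Lagrangian. We do not decide whether these belong to $\Ss_k$ or only to
$\Ss_{k+1}$.

Taking for $Y$ the diagonal of $X\times X$, we get for any two coherent modules
$\shm$, $\shn$ and any $\C$-constructible complex $G$ (see Corollary
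\ref{co:pairs}):
\begin{align*}
\Supp\rhom_{\shd_X}(\shm,\she_X^\R\otimes^L_{\shd_X}\shn)
 &=\Ch(\shm)\cap\Ch(\shn),\\
\Supp\muhom(G,\Sol(\shm))&=\Ch(\shm)\cap\Ss(G),
\end{align*}
together with the microsupports of these complexes.

The sheaf $\nu_YF$ is the limit of the dilates of $F$. Each dilate has
obstructions to propagation, but they might live on smaller and smaller sets and
disappear in the limit. Proposition \ref{pr:key} provides obstructions of
uniform size. Its proof compares the length of a resolution of $F$ by copies of
$\sho_X$ with the number of non-characteristic directions. When both equal the
codimension of $C_\alpha$, certain relative cohomology groups are concentrated
in one degree, and nothing can cancel. This replaces the positivity of
characteristic cycles.

\section{Notations and review}

We use the notations of \cite{KS}. Sheaves are sheaves of $\C$-vector spaces,
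all complexes are bounded, and a complex covector is identified with its real
part. A morphism is an isomorphism \emph{on} a subset of $T^*X$ if the
microsupport of its cone misses that subset.

By definition, $p\notin\Ss_k(G)$ if $G$ is isomorphic in $D^b(X;p)$ to an object
of $D^{>k}$. The set $\Ss_k(G)$ is closed. We need the following results of
\cite{KMS}.

\begin{itemize}
\item[(T1)] (Proposition 3.2 (iii).) Let $G\in D^{\ge1}$, let $\sigma$ be a
local section of $H^1(G)$ and $\varphi$ a real $C^1$-function. If
$\varphi|_{\supp\sigma}$ has a local minimum at $x$, then
$(x;d\varphi(x))\in\Ss_1(G)$.

\item[(T2)] (Proposition 3.2 (iv).) Let $X$ be a vector space, $t$ a nonzero
real linear form, and assume $(0;dt)\notin\Ss_0(G)$. There are a proper closed
convex cone $\gamma$ with $dt\in\Int\gamma^\circ$ and a half-space
$H=\{t>-\eps\}$ such that $\Psi G\in D^{\ge1}$ near $0$. Here $\Psi G$ is the
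convolution of $G_H$ with $\C_\gamma$, so that
$(\Psi G)_x=R\Gamma(X;\C_{(x-\gamma)\cap H}\otimes G)$. For every $G'$, the
morphism $\Psi G'\to G'$ is an isomorphism on $H\times\Int\gamma^\circ$, also in
the presence of parameters \cite[Propositions 3.5.4 and 5.2.3]{KS}.

\item[(T3)] (Remark 3.5, Propositions 4.2 and 4.3.) For a distinguished triangle
$G'\to G\to G''\xrightarrow{+1}$ one has
\[
\Ss_k(G')\setminus\Ss_{k-1}(G'')\subset\Ss_k(G)\subset\Ss_k(G')\cup\Ss_k(G'').
\]
Under smooth inverse images and direct images by closed embeddings, $\Ss_k$
satisfies the same equalities as $\Ss$.

\item[(T4)] (Theorem 5.3.) Let $W$ be a closed submanifold. Assume that
$\mu_Z(G)\in D^{>k}$ on $T^*_ZX\setminus T^*_WX$ for every smooth real analytic
hypersurface $Z$ of an open subset of $W$. Then
\[
\Ss_k(G)=\overline{\Ss_k(G)\setminus\pi^{-1}(W)}\cup\Supp(\tau^{\le k}\mu_WG).
\]
\end{itemize}

A coherent $\shd_X$-module $\shm$ locally has a finite resolution by free modules
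of finite rank, and $\codim\Ch(\ext^j_{\shd_X}(\shm,\shd_X))\ge j$. It has a
largest holonomic submodule $\shm_0$, and all components of $\Ch(\shm/\shm_0)$
have dimension greater than $n=\dim X$. For these facts see
\cite[Chapter 2]{Ka}.

Finally we recall the partial Legendre transformation. Let $(u,v,w)$ be
coordinates on $\C^n$, with $u\in\C^c$ and $w\in\C$. For a complex $G$ on whose
support $u$ is bounded, set $\Phi G=Rq_{1!}q_2^{-1}G[c]$, where
\[
q_1(u,u',v,w)=(u',v,w),\qquad q_2(u,u',v,w)=(u,v,w-u\cdot u').
\]
It quantizes the contact transformation of $\{w^*\ne0\}$
\[
\chi(u,v,w;u^*,v^*,w^*)=(u^*/w^*,\,v,\,w+u\cdot u^*/w^*;\,-w^*u,\,v^*,\,w^*),
\]
which fixes $p=(0;dw)$. On $\{w^*\neq0\}$, microsupports and $\muhom$ are
transported by $\chi$ \cite[Theorem 7.2.1]{KS}. Thus $\Phi$ acts on
$D^b(\C^n;p)$. By \cite[Theorem 11.4.9]{KS},
\begin{equation}\label{eq:phiO}
\Phi(\sho)\simeq\sho\quad\text{in }D^b(\C^n;p).
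\end{equation}
If $i$ is the embedding of $\{u=0\}$ and $\mathrm{pr}(u,v,w)=(v,w)$, the
definition gives
\begin{equation}\label{eq:phii}
\Phi(i_*G')\simeq\mathrm{pr}^{-1}G'[c].
\end{equation}

\section{Cohomology of lenses}

Let $A$ and $B$ be locally Lipschitz real functions on an open subset $\Omega$ of
a real vector space. If the set $Z(A,B)=\{A\le t<B\}$ is relatively compact in
$\Omega\times\R_t$, we call it a \emph{lens}. For a complex $K$ we set
\[
H(A,B)=H(A,B;K)=\mathrm{RHom}(\C_{Z(A,B)},K),
\]
and write $H^j(A,B)$ for its cohomology. This is the relative cohomology of the
pair of open sets $\{t<B\}\supset\{t<\min(A,B)\}$. There is a natural morphism
$H(A,B)\to H(A',B')$ when $A'\le A$ and $B'\le B$.

\begin{lemma}\label{le:morse}
Assume that for each $\zeta\in\overline{Z(A,B)}$ there is a compact convex set
$D$, containing $dA$ and $dB$ almost everywhere near $\zeta$, such that
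$(\zeta;dt-\lambda)\notin\Ss(K)$ for all $\lambda\in D$. Then $H(A,B;K)=0$.
\end{lemma}

\begin{proof}
We may replace $B$ by $\max(A,B)$. Set $A_s=(1-s)A+sB$ for $0\le s\le1$. At a
point $\zeta\in\overline{Z(A,B)}$ of the graph of $A_s$, the conormal cone to
$\{t\ge A_s\}$ lies in $\R_{\geq 0}(dt-D)$. Hence
$R\Gamma_{\{t\ge A_s\}}(K)_\zeta=0$ by \cite[Corollary 5.4.9]{KS}. Now apply the
non-characteristic deformation lemma \cite[Proposition 2.7.2]{KS} to the open
sets $\{t<A_s\}$.
\end{proof}

In the rest of this section we work on $\C^n$ with coordinates $(y,z,w)$, where
$y\in\C^d=\R^{2d}$, $0\le d<n$, and $w\in\C$. We set
\[
t=\re w,\qquad x=(z,\im w).
\]
We write $|y|=\sum_{j=1}^{2d}|y_j|$, and $|\eta|=\max_j|\eta_j|$ for the dual
variable. The norm of $x$ and of its dual variable $\xi$ is Euclidean.

\begin{lemma}\label{le:AG}
If $A(y,x)$ and $B(y,x)$ are defined everywhere and concave in $x$, then
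$H^j(A,B;\sho)=0$ for $j>d+1$.
\end{lemma}

\begin{proof}
It is enough to show that $H^j(\{t<f\};\sho)=0$ for $j>d$ when $f$ is continuous
and concave in $x$. By convolution, choose smooth functions $f_k$, concave in
$x$, with $f-3/k<f_k<f-1/k$ on the ball of radius $k$. Choose smooth convex
nondecreasing functions $\beta_k$ which vanish on $\R_{\le0}$ and satisfy
$\beta_k(1/2k)\ge k$. The sum
\[
\|(y,z,w)\|^2+\sum_k\beta_k(t-f_k)
\]
is locally finite on $\{t<f\}$ and exhausts this set. It is strictly convex on
each slice $y=\mathrm{const}$, so its Levi form has at least $n-d$ positive
eigenvalues. The vanishing follows from the theorem of Andreotti and Grauert
\cite{AG}.
\end{proof}

For $\kappa,\rho>0$, let $\Gamma=\Gamma(\kappa,\rho)$ be the compact set of
covectors
\[
dt+\eta\,dy+\xi\,dx,\qquad|\eta|\le2\kappa,\quad|\xi|\le\kappa,
\]
based in the closed ball of radius $\rho$. Call a lens $Z(A,B)$
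\emph{admissible} if it lies in this ball, if $A$ and $B$ are defined everywhere
and concave in $x$, and if near the closure of the lens their differentials
$\eta\,dy+\xi\,dx$ satisfy the same bounds. By Lemma \ref{le:morse}, an
isomorphism on $\Gamma$ induces an isomorphism on the cohomology of every
admissible lens.

The point of the next result is that $U$ does not depend on $K$.

\begin{proposition}\label{pr:key}
Fix $\kappa,\rho>0$. For every sufficiently small $\delta>0$ and every
neighborhood $N$ of $0$, there is a neighborhood $U$ of $(0;dt)$ with the
following property. Let $K\in D^{\ge1}(\C_{\C^n})$ satisfy
\begin{itemize}
\item[\rm(a)] $\Ss(K)\cap\Gamma\subset\{|\eta|<\kappa\}$,
\item[\rm(b)] $H^j(A,B;K)=0$ for every admissible lens and every $j>2d+1$,
\item[\rm(c)] $\Ss(K)\cap U\ne\emptyset$.
\end{itemize}
Then $H^1(K)$ has a section on $\{t<\delta-|x|^2-2\kappa|y|\}$ whose support is
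contained in $\{t\ge-\delta-\kappa|y|\}$ and meets $N$.
\end{proposition}

\begin{proof}
Set $\kappa_1=\sqrt\delta/10$. On all the lenses used below one has
$|x|<2\sqrt\delta$ and $|y|,|t|=O(\delta)$, and the slopes in $x$ are
$O(\sqrt\delta)$. For small $\delta$ they therefore satisfy the bounds defining
$\Gamma$. By (a) and Lemma \ref{le:morse},
\begin{equation}\label{eq:acyc}
\parbox{0.82\textwidth}{such a lens has no cohomology if, for some $j$, the
slopes of both its functions in $y_j$ lie in $[\kappa,2\kappa]$, or both lie in
$[-2\kappa,-\kappa]$.}
\end{equation}
For $\bar y$ near $0$, write $\ell_j=|y_j-\bar y_j|$ and $\ell=\sum_j\ell_j$. For
concave functions $a(x)$ and $b(x)$, set
\[
H_-(a,b)=H(a-\kappa\ell,\,b-2\kappa\ell),\qquad
H_+(a,b)=H(a+2\kappa\ell,\,b+\kappa\ell).
\]
These are microlocal substitutes for the two inverse images $i^{-1}K$ and $i^!K$
on $\{y=\bar y\}$. Step 1 is modelled on their comparison in the
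non-characteristic case \cite[Proposition 5.4.13]{KS}.

\medskip\noindent
\emph{Step 1. The complex $H_-(a,b)$ is concentrated in degree $1$.}
Consider the lenses $Z(a+\sum a_j(y_j),\,b+\sum b_j(y_j))$ where, on each of the
half-lines $y_j\le\bar y_j$ and $y_j\ge\bar y_j$, the pair $(a_j,b_j)$ is either
$(-\kappa\ell_j,-2\kappa\ell_j)$ (type $-$) or $(2\kappa\ell_j,\kappa\ell_j)$
(type $+$). Fix the types for all indices but one. The four remaining choices
give a sequence
\[
0\to\C_{Z^{--}}\to\C_{Z^{-+}}\oplus\C_{Z^{+-}}\to\C_{Z^{++}}\to0.
\]
It is exact, because over each half-line one middle term equals the first term
and the other equals the last. The lenses $Z^{-+}$ and $Z^{+-}$ satisfy
\eqref{eq:acyc}. Changing the $2d$ indices one after another, we get
$H_-(a,b)\simeq H_+(a,b)[2d]$. By (b) this complex lies in degrees $\le1$. It
lies in degrees $\ge1$ since $K\in D^{\ge1}$.

\medskip\noindent
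\emph{Step 2. Some small lens has nonzero cohomology.}
Let $q\in\Ss(K)\cap U$ be based at $(y^0,x^0,t^0)$. We claim that there are
$(\bar y,\bar x)$ arbitrarily near $(y^0,x^0)$, and constants $\alpha$, $\beta$
arbitrarily near $t^0$, such that
\begin{equation}\label{eq:nonzero}
H_-(\alpha,b)\ne0,\qquad b(x)=\beta-\kappa_1|x-\bar x|.
\end{equation}
Let $\gamma=\{t\le-2\kappa|y|-\kappa_1|x|\}$ and let $\phi_\gamma$ be the map to
the $\gamma$-topology. For $\alpha<t^0$ set
\[
K_\alpha=\phi_\gamma^{-1}R\phi_{\gamma*}R\Gamma_{\{t\ge\alpha-\kappa|y-y^0|\}}K.
\]
If $U$ is small, $K_\alpha\to K$ is an isomorphism at $q$
\cite[Proposition 5.2.3]{KS}. The stalk of $H^j(K_\alpha)$ at
$(\bar y,\bar x,\bar t)$ is the inductive limit, for $\beta\downarrow\bar t$, of
$H^j(\alpha-\kappa|y-y^0|,\,b-2\kappa\ell)$. If $\alpha'<\alpha$ and
$2\kappa|\bar y-y^0|\le\alpha-\alpha'$, then
\[
\alpha-\kappa|y-y^0|\ \ge\ \tfrac12(\alpha+\alpha')-\kappa\ell\ \ge\
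\alpha'-\kappa|y-y^0|.
\]
So $K_\alpha\to K_{\alpha'}$ factors on stalks through the complexes
$H_-(\frac12(\alpha+\alpha'),b)$. If the claim fails, this morphism induces zero
on the cohomology sheaves near $\pi(q)$ whenever $\alpha'<\alpha<t^0$ are close
to $t^0$. The cohomology of the $K_\alpha$ lies in a fixed finite range of
degrees, so a long enough composition of such morphisms is zero near $\pi(q)$.
It is also an isomorphism at $q$. This contradicts $q\in\Ss(K)$.

If $U$ is small, we may assume that the lens $Z_0$ of \eqref{eq:nonzero} lies in
$N$ and is as close to $0$ as we wish. It does not change if $\alpha$ is
replaced by the concave function $a=\min(\alpha,b)$.

\medskip\noindent
\emph{Step 3. Extension to a lens of fixed size.}
Set $e(x)=2\delta-|x|^2$ and $B=e-2\kappa\ell$. For $0\le j\le2d$ set
\[
A_j=\max\bigl(a-\kappa\ell,\ b-\kappa\ell-\kappa(\ell_1+\dots+\ell_j)\bigr).
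\]
Then $Z_0$ is open in $Z(a-\kappa\ell,B)$, with complement $Z(A_{2d},B)$.

The difference between $Z(A_j,B)$ and $Z(A_{j-1},B)$ is the lens
$Z(A_j,\min(A_{j-1},B))$. It misses $\{y_j=\bar y_j\}$, and so splits into two
parts. Each part is the lens obtained by replacing $\ell_j$ with
$\pm(y_j-\bar y_j)$ in all the functions, and it satisfies \eqref{eq:acyc}.
Therefore
\[
H(A_{2d},B)\simeq H(A_0,B)=H_-(b,e).
\]
By Step 1 this complex has no cohomology in degree $2$. Hence the restriction
$H^1_-(a,e)\to H^1_-(a,b)$ is surjective. Its target is nonzero by Steps 1 and 2.

Since $K\in D^{\ge1}$, a class in $H^1_-(a,e)$ with nonzero image is a section of
$H^1(K)$ on $\{t<B\}$ whose support lies in $\{t\ge a-\kappa\ell\}$ and meets
$Z_0$. On $\{a<e\}$ one has $a\ge-\delta/2$. As $\bar y$ is close to $0$, a
restriction of this section has the required properties.
\end{proof}

\section{Deformation to the normal cone}

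Let $Y$ be a closed complex submanifold of $X$. Set $E=T_YX$ and
$\Lambda=T^*_YX$. We use the identifications
$T_\Lambda T^*X\simeq T^*\Lambda\simeq T^*E$ of \cite[\S5.5, \S6.2]{KS}. Let
$\theta\colon T^*E\to\C$ be the symbol of the holomorphic Euler field. For a
coherent module $\shm$ we write
\[
F=\Sol(\shm),\quad V=\Ch(\shm),\quad C=C_\Lambda(V),\quad
\Sigma=\{\re\theta=0\}.
\]

All questions being local on $Y$, we choose coordinates $(x',x'')$ with
$Y=\{x'=0\}$ and regard $X$ as an open subset of $E$. Set
$h_r(x',x'')=(e^{-r}x',x'')$. The parameter $r$ runs over an interval
$I=(R,\infty)$, and $R$ is increased whenever necessary.

For a complex $G$ on $E\times I$, we denote by $G_r$ its restriction to
$E\times\{r\}$. We denote by $G_\infty$ the restriction to $E\times\{\infty\}$ of
its derived direct image on $E\times(R,\infty]$. By \cite[Theorem 6.3.1]{KS}, for
$U$ open and conic in $T^*E$,
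\begin{equation}\label{eq:limit}
\Ss(G)\cap(U\times T^*I)=\emptyset\quad\Longrightarrow\quad
\Ss(G_\infty)\cap U=\emptyset.
\end{equation}
Let $\widetilde F$ be the inverse image of $F$ by the submersion
$(x,r)\mapsto h_r(x)$. By definition $\widetilde F_\infty=\nu_YF$. One has
$\Ss(\widetilde F_r)=V_r$, where
\[
V_r=\{(x',x'';\xi',\xi'');\ (e^{-r}x',x'';\xi',e^{-r}\xi'')\in V\},
\]
and $\Ss(\widetilde F)$ consists of the covectors $q-\re\theta(q)\,dr$ with
$q\in V_r$.

\begin{lemma}\label{le:cone}
\begin{itemize}
\item[\rm(i)] The set $C$ is complex analytic and involutive. The normal cone of
a component of $V$ of dimension $m$ is empty or of pure dimension $m$.
\item[\rm(ii)] For $r\gg0$, the set $V_r$ misses a given compact set disjoint
from $C$, and meets a given open set which meets $C$.
\item[\rm(iii)] If $\theta$ vanishes on $C$ near $p$, there is $a>0$ such that
$|\theta|\le e^{-2ar}$ on $V_r$ near $p$ for $r\gg0$.
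\end{itemize}
\end{lemma}

\begin{proof}
Replace $e^{-r}$ by $s\in\C^\times$ in the definition of $V_r$, and let
$\widetilde V\subset T^*E\times\C$ be the closure of the resulting family. It is
analytic and has no component in $\{s=0\}$. Thus $s\colon\widetilde V\to\C$ is
open. This shows that its zero fiber is $C$, and proves (ii) and the statement
on dimensions.

Above a generic point of a component of $C$, the normalization of $\widetilde V$
is smooth and $s$ is a power of a coordinate. The tangent space to $C$ is then a
limit of tangent spaces to the $V_r$, so it is involutive. Finally, under the
hypothesis of (iii), a power of $\theta$ is divisible by $s$ on $\widetilde V$
near $(p,0)$, by the Nullstellensatz.
\end{proof}

\begin{lemma}\label{le:family}
Let $p\in T^*E$ be a nonzero covector. Let $(u,v,w)$ be holomorphic coordinates
centered at $\pi(p)$ with $p=(0;dw)$, and let $\Phi$, $\chi$ be the associated
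transformations. There are $K\in D^{\ge1}(\C_{\C^n\times I})$ and an open conic
neighborhood $U_0$ of $p$ with the following properties.
\begin{itemize}
\item[\rm(i)] $K_\infty\simeq\Phi(\nu_YF)$ in $D^b(\C^n;p)$.
\item[\rm(ii)] $\Ss(K_r)\cap U_0=\chi(V_r)\cap U_0$. The points of $\Ss(K)$ in
$U_0\times T^*I$ have the form $\chi(q)-\re\theta(q)\,dr$ with $q\in V_r$.
\item[\rm(iii)] Let $d<n$, and assume that
$p\notin C_\Lambda(\Ch(\ext^j_{\shd_X}(\shm,\shd_X)))$ for all $j>d$. In any
holomorphic coordinates $(y,z,w')$ with $y\in\C^d$ and $p=(0;dw')$, the $K_r$
satisfy condition {\rm(b)} of Proposition \ref{pr:key} for all small $\kappa$,
$\rho$ and all $r\gg0$.
\item[\rm(iv)] Assume that near $0$ the flow $h_r$ is a nontrivial translation
$T_r$ of the variable $\im w$. Then one may take for $K$ the inverse image of a
complex $K^\flat\in D^{\ge1}(\C_{\C^n})$ by $(\zeta,r)\mapsto T_r\zeta$.
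\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\{|u|,|v|,|\re w|,|\im w|<\eps\}$ with $\eps$ small, and let $\sho_Q$
denote the extension by zero of $\sho|_Q$. Set
$G=\Phi(\widetilde F_{Q\times I})$, with $r$ as a parameter. The functor $\Phi$ is
a smooth inverse image followed by a proper direct image. Hence it commutes with
passing to the fiber at $r\le\infty$, and (i), (ii) hold for $G$.

A free resolution of $\shm$ shows that each $G_r$ is an iterated extension of
complexes $\Phi(\sho_Q)[-j]$ with $j\ge0$. By \eqref{eq:phiO} and unique
continuation, $p\notin\Ss_0(\Phi\sho_Q)$. So (T2) gives a functor $\Psi$ and an
open neighborhood $\Omega$ of $0$ such that $\Psi\Phi\sho_Q\in D^{\ge1}$ on
$\Omega$. Then
\[
K=(\Psi G)_{\Omega\times I}
\]
lies in $D^{\ge1}$. For a suitable $U_0$, the morphism $K\to G$ is an isomorphism
on $U_0\times T^*I$, and each $K_r\to G_r$ is one on $U_0$. With
\eqref{eq:limit}, this proves (i) and (ii).

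For (iii), write $F=\shm'\otimes^L_{\shd_X}\sho_X$ with
$\shm'=\rhom_{\shd_X}(\shm,\shd_X)$. By the hypothesis and Lemma
\ref{le:cone}~(ii), the dilates of $(\tau^{>d}\shm')\otimes^L\sho_X$ have no
microsupport in a fixed neighborhood of $p$ for $r\gg0$. On the other hand,
$(\tau^{\le d}\shm')\otimes^L\sho_X$ is locally an iterated extension of
complexes $\sho_X[-j]$ with $j\le d$. Thus, up to isomorphisms on a fixed
neighborhood of $p$, each $K_r$ is an iterated extension of complexes
$\Phi(\sho_Q)[-j]$ with $j\le d$. For small $\kappa$ and $\rho$, the complex
$\Phi(\sho_Q)$ has the same cohomology as $\sho$ on admissible lenses, by
\eqref{eq:phiO}. Lemma \ref{le:AG} now gives the bound $d+(d+1)$.

In case (iv), the maps $h_r\circ T_r^{-1}\colon T_rQ\to X$ glue to a locally
biholomorphic map from the half-cylinder $\bigcup_{r\in I}T_rQ$ to $X$. Let
$F^\flat$ be the inverse image of $F$, extended by zero. The family
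$T_r^{-1}F^\flat$ agrees with $\widetilde F$ on $Q\times I$. We repeat the
construction with this family, and with the full cylinder $\bigcup_{r\in\R}T_rQ$
in place of $Q$. This is legitimate because the stalks of $\Psi\Phi$ on $\Omega$
involve only a bounded range of $\im w$. Both $\Phi$ and $\Psi$ commute with the
$T_r$. So we may take for $K^\flat$ the restriction of $\Psi\Phi F^\flat$ to
$\bigcup_{r>R'}T_r\Omega$ with $R'\gg0$, extended by zero.
\end{proof}

\section{Truncated microsupport of the specialization}

Let $C=\bigcup_\alpha C_\alpha$ be the decomposition into irreducible components.
The set $W_\alpha=\pi(C_\alpha)$ is an analytic subset of $E$, invariant under
the Euler flow. Let $c_\alpha$ be its codimension. We write $T^*_{W_\alpha}E$ for
the closure of the conormal bundle to its regular part.

\begin{theorem}\label{th:trunc}
Let $\shm$ be a coherent $\shd_X$-module and $F=\Sol(\shm)$. For every integer
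$k$,
\[
\Sigma\cap\bigcup_{c_\alpha<k}C_\alpha\ \subset\ \Ss_k(\nu_YF)\ \subset\
\Bigl(\Sigma\cap\bigcup_{c_\alpha<k}C_\alpha\Bigr)\cup
\bigcup_{c_\alpha=k}T^*_{W_\alpha}E.
\]
If $C_\alpha$ is Lagrangian, then $C_\alpha\subset\Ss_{c_\alpha}(\nu_YF)$.
\end{theorem}

\begin{proof}
By \eqref{eq:known} and \cite[Proposition 5.5.3]{KS}, one has
$\Ss(\nu_YF)\subset C\cap\Sigma$.

\medskip\noindent
\emph{The upper estimate.}
We follow the proof of \cite[Proposition 6.2]{KMS}, with Lemma \ref{le:family} in
place of the vanishing theorems for $\sho_X$. Let $W$ be a complex submanifold of
$E$ of codimension $c$, let $Z$ be a real analytic submanifold of $W$, and let
$p\in T^*_ZE\setminus T^*_WE$. Choose coordinates with $W=\{u=0\}$ and
$p=(0;dw)$. By \eqref{eq:phii} and Lemma \ref{le:family}~(i),
\begin{equation}\label{eq:muZ}
\mu_Z(\nu_YF)_p\simeq\mu_{\C^c\times Z}(K_\infty)_p[-c]\in D^{\ge c+1}.
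\end{equation}
If $p\in T^*_WE$ is nonzero, we can embed $W$ in a complex submanifold of
codimension $c-1$ to which $p$ is not conormal. Then \eqref{eq:muZ} gives
$\mu_W(\nu_YF)_p\in D^{\ge c}$. The same bound holds on the zero section, by
Sato's distinguished triangle and the fact that $\nu_YF\in D^{\ge0}$.

By (T4), $\Ss_k(\nu_YF)$ is therefore the closure of its part over
$E\setminus W$ if $c>k$. If $c=k$, it is contained in the union of this closure
and $T^*_WE$. Apply this to the strata of $S=\bigcup_{c_\alpha\ge k}W_\alpha$,
starting with the smallest. Over $E\setminus S$ only the components with
$c_\alpha<k$ remain, and the estimate follows.

\medskip\noindent
\emph{Lagrangian components.}
Let $C_\alpha$ have dimension $n$, and let $p$ be a generic point of it. By Lemma
\ref{le:cone}~(i), $p$ does not lie in the normal cone of $\Ch(\shm/\shm_0)$.
Hence $\nu_YF\simeq\nu_Y\Sol(\shm_0)$ at $p$. The latter complex is perverse
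\cite[\S10.3]{KS}, and its characteristic cycle is the specialization of the
effective cycle of $\Sol(\shm_0)$ \cite{Sa,Gi}. So it is isomorphic at $p$ to
$\C_{W_\alpha}^m[-c_\alpha]$ with $m>0$, and $p\in\Ss_{c_\alpha}(\nu_YF)$.

\medskip\noindent
\emph{Other components: reduction.}
Let $C_\alpha$ have codimension $d<n$ in $T^*E$, and set $c=c_\alpha$. Outside a
proper analytic subset, a point $p\in C_\alpha$ has the following properties:
\begin{itemize}
\item near $p$, the set $C$ is smooth and submerges onto the regular part of
$W_\alpha$, and $p\notin T^*_{W_\alpha}E$;
\item $p$ satisfies the hypothesis of Lemma \ref{le:family}~(iii);
\item $\theta(p)\ne0$, unless $\theta$ vanishes on $C_\alpha$.
\end{itemize}
For the second property we use Lemma \ref{le:cone}~(i) and the bound on the
codimension of $\Ch(\ext^j)$. Such points are dense in $C_\alpha\cap\Sigma$.
Indeed, if $\theta\not\equiv0$, through any point of $C_\alpha\cap\Sigma$ there
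passes a holomorphic disc in $C_\alpha$ whose other points have these properties
and on which $\theta$ is not constant. The harmonic function $\re\theta$ has no
isolated zero on this disc. It is thus enough to prove $p\in\Ss_{c+1}(\nu_YF)$
for such a point $p\in\Sigma$.

Choose coordinates $(u,v,w)$ with $W_\alpha=\{u=0\}$ and $p=(0;dw)$. If
$\theta(p)\ne0$, the Euler field is nonzero at $\pi(p)$ and tangent to
$W_\alpha$. We then choose the coordinates so that it equals
$\theta(p)\partial_w$. Since $\theta(p)$ is purely imaginary, Lemma
\ref{le:family}~(iv) applies in that case.

Being involutive, $C$ is near $p$ of the form $\{u=0\}\times C'$, with $u^*$
arbitrary and $C'\subset T^*W_\alpha$. Hence $\chi(C)=\{u^*=0\}\times C'$
submerges onto $\C^n$. Its fiber over $0$ is a smooth cone of codimension $d$
through $dw$. After a linear change of $v$, we may write $(u,v)=(y,z)$ with
$y\in\C^d$, in such a way that the tangent space to this fiber at $dw$ is
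$\{\eta=0\}$. If $\kappa$ is small and $\rho$ is small with respect to $\kappa$,
then $|\eta|<\kappa$ on $\chi(C)\cap\Gamma$.

Let $K$ be given by Lemma \ref{le:family}. By that lemma and Lemma
\ref{le:cone}~(ii), for given $\delta$ and $N$ the complexes $K_r$ satisfy (a),
(b) and (c) of Proposition \ref{pr:key} for all $r\gg0$. We shall deduce
\begin{equation}\label{eq:goal}
p\in\Ss_1(K_\infty).
\end{equation}
This suffices. Indeed $\nu_YF\simeq i_*G'$ at $p$ for a complex $G'$ on
$W_\alpha$ \cite[Proposition 6.6.1]{KS}. Then
$K_\infty\simeq\mathrm{pr}^{-1}G'[c]$ at $p$ by \eqref{eq:phii}, and (T3) gives
$p\in\Ss_{c+1}(\nu_YF)$.

Since $K\in D^{\ge1}$, a section of $H^1(K)$ on $\Omega\times I$ induces a
section of $H^1(K_\infty)$ on $\Omega$. The support of the latter is the set of
limit points at $r=\infty$ of the support of the former. Below, $\psi(y)$ denotes
a smooth function with $|d\psi|\le2\kappa$ and
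$\bigl|\psi-2\kappa|y|\bigr|\le\delta/8$.

\medskip\noindent
\emph{Proof of \eqref{eq:goal} when $\theta$ vanishes on $C_\alpha$.}
Let $g(r)=e^{-ar}$, with $a$ as in Lemma \ref{le:cone}~(iii). We may assume that
$g<\delta/8$ on $I$ and, by Lemma \ref{le:family}~(ii), that
\begin{equation}\label{eq:speed}
q+\lambda\,dr\notin\Ss(K)\quad\text{if }q\in\Gamma\text{ and }
|\lambda|\ge|g'(r)|/2.
\end{equation}
Thus the sections of $H^1(K)$ move with an integrable speed. Set
\[
A=-\delta-\kappa|y|,\qquad B=\delta-|x|^2-2\kappa|y|,\qquad
\varphi=t+|x|^2+\psi(y),
\]
and choose $N\subset\{\varphi<\delta/4\}$. For some large $r_0$, Proposition
\ref{pr:key} gives a section of $H^1(K_{r_0})$ on $\{t<B\}$ whose support lies in
$\{t\ge A\}$ and meets $N$. By compactness, for some $\eps>0$ it extends to
$\{t<B-\delta/8,\ |r-r_0|<\eps\}$, with support in $\{t\ge A-\delta/8\}$.

We first extend this section to all $r>r_0$. Set
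\[
\widetilde A=A-\delta/4+g(r),\quad \widetilde B=B-\delta/4+g(r),\quad
B_j=\widetilde B-m\max(r-r_0-j,0)
\]
for $j=0,1,\dots$. If $m$ is large, our section defines one on
$\{t<B_0,\ r>r_0-\eps\}$ with support in $\{t\ge\widetilde A\}$. The functions
defining the lens $Z(\max(\widetilde A,B_j),B_{j+1})$ have slope at most
$g'(r)<0$ in $r$. By \eqref{eq:speed} and Lemma \ref{le:morse}, this lens has no
cohomology. Hence the section extends, step by step, to a section $\sigma$ on
$\{t<\widetilde B,\ r>r_0-\eps\}$ with support $S\subset\{t\ge\widetilde A\}$.
The set $S\cap\{\varphi\le\delta/2\}$ is closed in $\C^n\times(r_0-\eps,\infty)$.
On this set $x=O(\sqrt\delta)$ and $y,t=O(\delta)$, so $d\varphi\in\Gamma$ there.

Next we check that $\sigma$ survives. Fix $r_1>r_0$. Let $f(r)\ge0$ be smooth and
nonincreasing, zero for $r\ge r_0$, and tending to $+\infty$ at $r_0-\eps$. On
$S\cap\{r\le r_1\}$, the function $\varphi+g+f$ attains a minimum, which is at
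most $3\delta/8$. Its derivative in $r$ is at most $g'(r)$. By (T1) and
\eqref{eq:speed}, the minimum cannot be attained at a point with $r<r_1$. So $S$
meets $\{\varphi\le3\delta/8,\ r=r_1\}$.

It follows that the induced section $\sigma_\infty$ on $\{t<B-\delta/4\}$ has
support in $\{t\ge A-\delta/4\}$, and that this support meets
$\{\varphi\le3\delta/8\}$. Thus $\varphi$ attains a minimum on
$\supp\sigma_\infty$, and (T1) gives a point of $\Ss_1(K_\infty)\cap\Gamma$.
Since $\kappa$ and $\rho$ can be taken arbitrarily small, \eqref{eq:goal}
follows.

\medskip\noindent
\emph{Proof of \eqref{eq:goal} when $\theta(p)\ne0$.}
Now a single section drifts away as $r\to\infty$, so we add up infinitely many.
We apply Proposition \ref{pr:key} in the coordinates $(y,z,w')$, where
$w'=w+2w^2$. This change is tangent to the identity, so (a), (b) and (c) hold as
before. Write $t'=\re w'$ and $x'=(z,\im w')$. Set
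\[
\varphi=t+|z|^2+\psi(y),
\]
which is invariant under the translations $T_r$, and choose a compact
neighborhood $N\subset\{\varphi<\delta/4\}$ of $0$. For each $r\gg0$ we get a
section $\sigma_r$ of $H^1(K_r)$ on
\[
\Omega'=\{t'+|x'|^2+2\kappa|y|<\delta\}.
\]
Its support meets $N$ and lies in the compact set
$L=\overline{\Omega'}\cap\{t'\ge-\delta-\kappa|y|\}$.

On $L$ one has $x=O(\sqrt\delta)$ and $y,t=O(\delta)$. Since
$t'=t+2t^2-2(\im w)^2$ and $\im w'=(1+4t)\im w$, we obtain on $L$
\[
t'+|x'|^2+2\kappa|y|=t+|z|^2+2\kappa|y|-(\im w)^2+O(\delta^2).
\]
For small $\delta$ this shows that $L\cap\{\varphi\le\delta/2\}\subset\Omega'$.
Hence $\sigma_r$ defines, by restriction and extension by zero, a section on the
whole invariant set $\{\varphi<\delta/2\}$.

Translate it to a section of $H^1(K^\flat)$ supported in $T_rL$. Sum these
sections over a sequence $r_i\to\infty$ for which the sets $T_{r_i}L$ are
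disjoint. Pulling the sum back by $(\zeta,r)\mapsto T_r\zeta$, we get a section
of $H^1(K)$, and then a section $\sigma_\infty$ of $H^1(K_\infty)$ on
$\{\varphi<\delta/2\}$. The support of $\sigma_\infty$ is invariant under the
$T_r$, is contained in $\bigcup_{r\in\R}T_rL$, and meets $N$. So $\varphi$
attains its minimum on it at a point where $\im w=0$. By (T1) we obtain a point
of $\Ss_1(K_\infty)$, which is as close to $p$ as we wish if $\kappa$ and then
$\delta$ are small. This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Applications to $\shd$-modules}

For $\shm\in D^b_{\rm coh}(\shd_X)$, the characteristic variety is the union of
those of the modules $H^i(\shm)$. Knowing the exact degree in Theorem
\ref{th:trunc} allows us to exclude cancellation between them.

\begin{theorem}\label{th:main}
Let $\shm\in D^b_{\rm coh}(\shd_X)$ and $F=\Sol(\shm)$. For every closed complex
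submanifold $Y$ of $X$,
\begin{gather*}
\Ss(\mu_YF)=\Ss(\nu_YF)=C_{T^*_YX}(\Ch(\shm))\cap\{\re\theta=0\},\\
\Supp(\mu_YF)=\Ch(\shm)\cap T^*_YX.
\end{gather*}
\end{theorem}

\begin{proof}
The two microsupports coincide by \cite[Theorem 5.5.5]{KS}, and they are
contained in $C\cap\Sigma$. Let $C_\alpha$ be a component of $C$. Set
$k=c_\alpha$ if it is Lagrangian and $k=c_\alpha+1$ otherwise, and set
$G_i=\nu_Y\Sol(H^i(\shm))$. Let $p\in C_\alpha\cap\Sigma$ lie outside a suitable
proper analytic subset of $C_\alpha$. As we have seen, such points are dense.

By Theorem \ref{th:trunc}, for each $i$ either $p\notin\Ss(G_i)$ or
$p\in\Ss_k(G_i)\setminus\Ss_{k-1}(G_i)$, and the second case occurs for some $i$.
After a shift, the largest such $i$ is $0$. Then
$\nu_YF\simeq\nu_Y\Sol(\tau^{\le0}\shm)$ at $p$. In the triangle
\[
G_0\to\nu_Y\Sol(\tau^{\le0}\shm)\to\nu_Y\Sol(\tau^{<0}\shm)\xrightarrow{+1}
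\]
the third term is an iterated extension of the $G_i[i]$ with $i<0$, so $p$ is not
in its $\Ss_k$. By (T3), $p\in\Ss_k(\nu_YF)$. This proves the first formula. The
second follows by intersecting with the zero section of $T^*\Lambda$, on which
$\theta$ vanishes.
\end{proof}

Let $\she_X^\R$ be the sheaf of holomorphic microlocal operators
\cite[\S11.4]{KS}. For subsets $V$, $V'$ of $T^*X$, their normal cone $C(V,V')$
is regarded as a subset of $T^*T^*X$. We still write $\Sigma$ for the set where
the symbol of the Euler field of $T^*X$ is purely imaginary.

\begin{corollary}\label{co:pairs}
Let $\shm,\shn\in D^b_{\rm coh}(\shd_X)$, and set
$\mathcal S=\rhom_{\shd_X}(\shm,\she^\R_X\otimes^L_{\shd_X}\shn)$. Then
\[
\Supp\mathcal S=\Ch(\shm)\cap\Ch(\shn),\qquad
\Ss(\mathcal S)=C(\Ch(\shm),\Ch(\shn))\cap\Sigma.
\]
If $G$ is $\C$-constructible, the same formulas hold for
$\mathcal S=\muhom(G,\Sol(\shm))$, with $\Ss(G)$ in place of $\Ch(\shn)$.
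\end{corollary}

\begin{proof}
Let $\Delta$ be the diagonal of $X\times X$ and $\shn^*$ the dual of $\shn$. By
the definition of $\she^\R_X$, the first complex is a shift of
$\mu_\Delta\Sol(\shm\boxtimes\shn^*)$. Since
$\Ch(\shm\boxtimes\shn^*)=\Ch(\shm)\times\Ch(\shn)$, Theorem \ref{th:main}
applies.

By the Riemann--Hilbert correspondence, the Verdier dual of $G$ is $\Sol(\shn)$
for a regular holonomic complex $\shn$. For holonomic $\shn$ one has
$\Sol(\shm)\boxtimes\Sol(\shn)\simeq\Sol(\shm\boxtimes\shn)$ \cite[\S1.4]{KK}.
Hence $\muhom(G,\Sol(\shm))\simeq\mu_\Delta\Sol(\shm\boxtimes\shn)$, and we
conclude in the same way.
\end{proof}

Several conditions known to be sufficient are therefore also necessary.

\begin{corollary}
Let $\shm\in D^b_{\rm coh}(\shd_X)$ and $F=\Sol(\shm)$.
\begin{itemize}
\item[\rm(i)] $Y$ is non-characteristic for $\shm$ if and only if $\mu_YF$
vanishes outside the zero section.
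\item[\rm(ii)] A complex submanifold $Z$ of $\Lambda$ is non-characteristic for
$\mu_YF$ if and only if it is non-microcharacteristic for $\shm$, that is,
$C\cap T^*_Z\Lambda$ lies in the zero section.
\item[\rm(iii)] $\nu_YF$ is locally constant on the $\C^\times$-orbits of $T_YX$
if and only if $\theta$ vanishes on $C$.
\item[\rm(iv)] $\mu_YF$ is weakly $\R$-constructible near a point
$q\in\Ch(\shm)\cap\Lambda$ if and only if $\Ch(\shm)$ is Lagrangian near $q$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is the formula for the support. The set $C$ is stable under
multiplication of covectors by $\C^\times$, and $\theta$ is homogeneous of degree
one. So every point of $C$ has a nonzero multiple in $\Sigma$. This gives (ii).
It also gives (iii), since local constancy on the orbits means that $\theta$
vanishes on $\Ss(\nu_YF)$ \cite[Proposition 5.4.5]{KS}.

For (iv), recall that a complex is weakly $\R$-constructible exactly when its
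microsupport lies in a closed conic subanalytic isotropic set
\cite[Theorem 8.4.2]{KS}. If $\Ch(\shm)$ is Lagrangian near $q$, then $C$ is such
a set over a neighborhood of $q$. Otherwise $C$ has a component of complex
dimension greater than $n$ through the zero covector at $q$. Its intersection
with $\Sigma$ has real dimension greater than $2n$, and cannot be isotropic.
\end{proof}

\begin{example}
Let $\shm=\shd_X/\shd_XP$ and $Y=\{x'=0\}$. Then $C$ is the zero set of the first
nonzero coefficient in the expansion of $\sigma(P)(sx',x'';\xi',s\xi'')$ in
powers of $s$.

Take $P=t\partial_t^2-\partial_x^2$ on $\C^2$ and $Y=\{t=0\}$. The characteristic
variety $\{t\tau^2=\xi^2\}$ is irreducible and projects onto $X$, so it equals
$\Ss_1(F)$. Its normal cone is $C=\{t=0\}\cup\{\tau=0\}$, on which
$\theta=t\tau$ vanishes. Theorem \ref{th:trunc} gives
\[
\{\tau=0\}\subset\Ss_1(\nu_YF)\subset\{\tau=0\}\cup\{t=\xi=0\},\qquad
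\Ss_2(\nu_YF)=C.
\]
Thus the inclusion $\Ss_1(\nu_YF)\subset C_\Lambda(\Ss_1(F))$ of \cite{MM} is
strict here. The component $\{t=0\}$ survives the specialization, but one degree
later.
\end{example}

\end{document}
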